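\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\da}{\underline{\dim}_{\,\theta}}
\newcommand{\uda}{\overline{\dim}_{\,\theta}}
\newcommand{\dimh}{\dim_{\rm H}}
\newcommand{\lB}{\underline{B}}
\newcommand{\uB}{\overline{B}}
\newcommand{\Ca}{\mathcal{C}_a}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FU}{\mathcal{F}^U}
\newcommand{\FL}{\mathcal{F}^L}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\title[Complementary sets of an arbitrary sequence]{Attainable intermediate dimensions of the complementary sets of an arbitrary sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

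\begin{document}

\begin{abstract}
Let $a$ be a positive, non-increasing sequence with sum $1$, and let $\Ca$ be the family of sets obtained by cutting gaps of lengths $a_n$ out of $[0,1]$. With no assumption on $a$, we characterize the upper intermediate dimension functions of the sets in $\Ca$, the lower ones, and the pairs that occur together. Angelini described the upper functions in terms of the decreasing Cantor set $C_a$, under a two-sided decay condition. We find exactly when his description is valid, and show that either half of the condition suffices. In general it fails: for a lacunary sequence the attainable functions are quantized, and they are not determined by the dimensions of $C_a$.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The intermediate dimensions $\da E$ and $\uda E$ of Falconer, Fraser and Kempton~\cite{FFK} measure a bounded set $E$ by covers whose diameters are confined to a range $[\delta^{1/\theta},\delta]$. They run from the Hausdorff dimension at $\theta=0$ to the box dimensions at $\theta=1$. Banaji and Rutar~\cite{BR} found all the shapes they can take. Let $\HH$ be the class of non-decreasing functions $h:[0,1]\to[0,1]$ that are continuous on $(0,1]$ and whose upper right Dini derivative satisfies
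\[
D^+h(\theta)\le \frac{h(\theta)(1-h(\theta))}{\theta},\qquad 0<\theta<1.
\]
Then the pairs of lower and upper dimension functions of bounded subsets of $\mathbb R$ are the pairs $h_1\le h_2$ in $\HH$ with $h_1(0)=h_2(0)$.

We consider the same problem when the lengths of the gaps are prescribed. Given a positive, non-increasing sequence $a=\{a_n\}$ with sum $1$, its \emph{complementary sets} are obtained by removing from $[0,1]$ disjoint open intervals of lengths $a_1,a_2,\dots$. They form a family $\Ca$, which contains a countable set $D_a$ and a Cantor set $C_a$ with the gaps in decreasing order. Besicovitch and Taylor~\cite{BT} proved that the Hausdorff dimensions of these sets fill $[0,\dimh C_a]$. Their lower and upper box dimensions, which we denote by $\lB$ and $\uB$, depend only on $a$ \cite[Chapter 3.2]{Fal}. Both facts hold for every sequence. See \cite{GHM} for the Assouad dimensions and \cite{ACM} for a survey.

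For the intermediate dimensions, the attainable values have been described under the hypothesis
\begin{equation}\label{H}\tag{H}
2<\inf_n\frac{s_n}{s_{n+1}}\le\sup_n\frac{s_n}{s_{n+1}}<\infty,
\qquad\text{where } x_n=\sum_{i\ge n}a_i,\quad s_n=2^{-n}x_{2^n}.
\end{equation}
Assuming \eqref{H}, Angelini and Molter~\cite{AM} showed that for fixed $\theta$ every value between those of $D_a$ and $C_a$ occurs. They asked for a description of
\[
\FU(a)=\{\theta\mapsto\uda E:E\in\Ca\}\quad\text{and}\quad
\FL(a)=\{\theta\mapsto\da E:E\in\Ca\}.
\]
Again assuming \eqref{H}, Angelini \cite[Theorem 4.17 and Corollary 4.18]{Ang} proved that
\begin{equation}\label{descU}
\FU(a)=\{h\in\HH: h(1)=\uB,\ h(\theta)\le\uda C_a\text{ for all }\theta\in[0,1]\}.
\end{equation}
He asked \cite[Question 1]{Ang} whether, under the same hypothesis,
\begin{equation}\label{descL}
\FL(a)=\{h\in\HH:h(1)=\lB\},
\end{equation}
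and which pairs of functions occur.

We solve these three problems for an arbitrary sequence. The answer involves more information than $\uda C_a$. Suppose that $a$ has about $2^y$ terms of size about $2^{-c-y}$. Gaps of these lengths, laid side by side, look at least $s$-dimensional at scale $2^{-t}$ when $c/(1-s)\le t\le y/s$. A \emph{chain} of level $s$ is an interval $[u,v]$ which is a union of such intervals (Definition~\ref{def chain}). Let $\Gamma(a)\subset[0,1]^2$ be the set of limits of $(u/v,s)$ along chains with $v\to\infty$. For $\theta\in(0,1]$ put
\[
h_{\vartheta,s}(\theta)=\min\Bigl\{s,\ \frac{s\theta}{s\theta+(1-s)\vartheta}\Bigr\},
\qquad
\varphi_B(\theta)=h_{1,B}(\theta)=\frac{\theta B}{1-(1-\theta)B},
\]
with $h_{0,0}=0$. We prove (Theorem~\ref{upper}) that, for every $a$, a function $h:[0,1]\to[0,1]$ belongs to $\FU(a)$ if and only if $h(0)\le\min\{\lB,h(0^+)\}$ and
\[
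h=\max\Bigl\{\varphi_{\uB},\ \sup_{(\vartheta,s)\in\Gamma'}h_{\vartheta,s}\Bigr\}
\ \text{ on }(0,1]\quad\text{for some }\Gamma'\subseteq\Gamma(a).
\]
Theorem~\ref{pairs} characterizes $\FL(a)$ and the attainable pairs, also in terms of chains and for every $a$. Both theorems come from Theorem~\ref{structure}, which determines the possible covering exponents of a complementary set on all ranges of scales $[\delta^{1/\theta},\delta]$ at once.

There are several consequences. The theorem of Angelini and Molter needs no hypothesis (Corollary~\ref{fixed}). Formula \eqref{descU} holds exactly when $\Gamma(a)$ contains the region between the graphs of $\uda D_a$ and $\uda C_a$ (Corollary~\ref{exactly when}). Either of the two bounds in \eqref{H}, even in a much weaker form, implies both \eqref{descU} and \eqref{descL}, and so does the existence of the box dimension (Theorem~\ref{regular}). However, both formulas are false in general. Theorem~\ref{example} gives a sequence for which the lower and upper dimension functions can first reach the value $1/5$ only at $\theta=0$ or at a power of $1/4$. A second sequence, whose Cantor set has the same intermediate dimensions, is subject to no such restriction.

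The main new ingredient is a gluing inequality for covers (Lemma~\ref{gluing}). It shows that a maximal range of scales on which a complementary set is expensive to cover must be, up to a small error, a chain. In the other direction we build a small Moran-type set for each chain, replacing gaps of unavailable lengths by strings of available ones. Several ideas are taken from earlier work. We encode the dimensions by a critical exponent in the spirit of Burrell, Falconer and Fraser~\cite{BFF}. Using many homogeneous pieces to control the lower dimensions goes back to \cite{BR}, and the unused gaps are put into a countable set as in \cite{AM,Ang}. Spectra have been built from elementary ones in other settings, for example in \cite{Rut,Li}.

Section~\ref{prelim} introduces the covering exponent, and Section~\ref{comp} estimates it for complementary sets. In Section~\ref{main}, Subsections~\ref{ss class}--\ref{ss towers} develop the tools, Subsection~\ref{ss main} proves the main theorems, and Subsections~\ref{ss regular} and~\ref{ss example} treat regular and lacunary sequences.

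\section{Preliminaries}\label{prelim}

\subsection{Definitions}
Logarithms are to base $2$, and $|U|$ is the diameter of $U$.

\begin{defi}
Let $E\subset\mathbb R$ be bounded and non-empty, and let $\theta\in(0,1]$. Let $S^s_\delta$ be the infimum of $\sum_i|U_i|^s$ over the covers of $E$ with $\delta^{1/\theta}\le|U_i|\le\delta$. Then
\[
\da E=\inf\{s\ge0:\liminf_{\delta\to0}S^s_\delta=0\},\qquad
\uda E=\inf\{s\ge0:\lim_{\delta\to0}S^s_\delta=0\}.
\]
For $\theta=0$ both are defined to be $\dimh E$.
\end{defi}

Both functions of $\theta$ belong to $\HH$ \cite[Theorem B]{BR}.

\subsection{Windows and covering exponents}
A \emph{window} is an interval $W=[u,v]$ with $0<u\le v<\infty$. It stands for the diameters in $[2^{-v},2^{-u}]$, and its \emph{ratio} is $u/v$. A statement holds for \emph{far} windows if it holds once $u$ exceeds a threshold depending on the objects fixed beforehand. For functions of a window we write $\Psi\sim\Psi'$ if $\Psi([\theta v,v])-\Psi'([\theta v,v])\to0$ as $v\to\infty$, for every $\theta\in(0,1]$.

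For non-empty compact $E\subset[0,1]$, $s\in[0,1]$ and $c,y\ge0$, set
\[
M_E(s,c,y)=\inf_{\mathcal U}\sum_{U\in\mathcal U}\max\{2^{-y},\,|U|^s,\,2^c|U|\},
\]
where $\mathcal U$ runs over the finite covers of $E$ by closed, possibly degenerate, intervals. We call the summand the \emph{weight} of $U$. Clearly $M_E$ is finitely subadditive in $E$, non-decreasing in $c$, non-increasing in $s$ and $y$, and at most $2^c$.

Write $M_E^s(W)=M_E(s,(1-s)u,sv)$. Here the weight of $U$ is $2^{-sv}$ if $|U|\le2^{-v}$, it is $2^{(1-s)u}|U|$ if $|U|\ge2^{-u}$, and it is $|U|^s$ in between. By enlarging short intervals and subdividing long ones, we see that the infimum of $\sum|U_i|^s$ over covers with diameters in $[2^{-v},2^{-u}]$ lies between $M_E^s(W)$ and $2M_E^s(W)$. Also
\begin{equation}\label{scaling}
2^{(s'-s)u}M_E^{s'}(W)\le M_E^s(W)\le2^{(s'-s)v}M_E^{s'}(W)\qquad(s\le s').
\end{equation}
As $M_E^1(W)\le1\le M_E^0(W)$, there is a unique $s\in[0,1]$ with $M_E^s(W)=1$. We call it the \emph{covering exponent} $\Delta_E(W)$. It does not increase when $W$ is enlarged or $E$ is shrunk.

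\begin{lem}\label{exponent}
Let $E\subset[0,1]$ be compact and non-empty.
\begin{enumerate}
\item[(a)] For $\theta\in(0,1]$,
\[
\da E=\liminf_{v\to\infty}\Delta_E([\theta v,v]),\qquad \uda E=\limsup_{v\to\infty}\Delta_E([\theta v,v]).
\]
Given $\epsilon>0$, all far windows $W$ of ratio $\theta\ge\epsilon$ satisfy $\da E-\epsilon\le\Delta_E(W)\le\uda E+\epsilon$.
\item[(b)] If $M_E(s,c,y)\ge1$, then $\Delta_E([u,v])\ge\min\{s,1-c/u,y/v\}$ for every window.
\item[(c)] If a probability measure on $E$ satisfies $\mu(U)\le K|U|^s$, with $K\ge1$, for all intervals $U$ with $-\log|U|\in W$, then $\Delta_E(W)\ge s-\log(2K)/u$.
\end{enumerate}
\end{lem}

\begin{proof}
The formulas in (a) follow from \eqref{scaling}. The uniformity follows because $\Delta_E([\theta v,v])$ is monotone in $\theta$ and both limits are continuous on $[\epsilon,1]$. In (b), if the minimum $s'$ is positive, then $M_E^{s'}([u,v])\ge M_E(s,c,y)$ by monotonicity. In (c) we have $M_E^s(W)\ge1/(2K)$, and \eqref{scaling} applies.
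\end{proof}

\section{Complementary sets and their fractal dimensions}\label{comp}

From now on $a$ is any positive, non-increasing sequence with sum $1$. Each $E\in\Ca$ has Lebesgue measure zero and contains the endpoints of its gaps. The countable set is $D_a=\{0\}\cup\{x_n:n\ge1\}$. The set $C_a$ comes from the binary construction in which the gaps $a_{2^k},\dots,a_{2^{k+1}-1}$ are removed, from left to right, from the $2^k$ intervals of step $k$. Since $a$ is monotone, these intervals have length at least $s_{k+1}$. Put
\[
V(\rho)=\sum_n\min\{a_n,\rho\},\qquad \beta(t)=1+\frac{\log V(2^{-t})}{t}\quad(t>0).
\]
We have $\rho\le V(\rho)\le1$ for $\rho\le1$, so $0\le\beta\le1$. The following counting facts are classical.

\begin{lem}\label{counting}
Let $E\in\Ca$.
\begin{enumerate}
\item[(a)] If $\mathcal U$ is a finite cover of $E$ by closed intervals, then all but at most $\#\mathcal U$ gaps of $E$ are contained in a member of $\mathcal U$.
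\item[(b)] If $I$ is an interval, then $E\cap I$ can be covered by at most $1+\rho^{-1}\sum_{J}\min\{|J|,\rho\}$ intervals of length $\rho$, where $J$ runs over the gaps contained in $I$.
\end{enumerate}
\end{lem}

\begin{proof}
If a gap $(p,q)$ is not contained in a member covering $p$, that member has its right endpoint in $[p,q)$. This gives (a). For (b), remove the $k$ gaps longer than $\rho$ from the closed convex hull of $E\cap I$. This leaves $k+1$ intervals, whose total length is that of the other gaps in the hull.
\end{proof}

Thus the covering number of $E$ at scale $\rho$ is within a factor $2$ of $V(\rho)/\rho$, so $\lB=\liminf\beta$ and $\uB=\limsup\beta$. We also use
\[
P(c,y)=2^cV(2^{-c-y})=\sum_n\min\{2^ca_n,2^{-y}\}.
\]
This function is non-decreasing in $c$, non-increasing in $y$, and satisfies $P(c+z,y-z)=2^zP(c,y)$. For a window $W=[u,v]$, the function $s\mapsto P((1-s)u,sv)$ obeys the inequalities \eqref{scaling}, is at least $1$ at $s=0$, and is at most $1$ at $s=1$. Let $\delta_a(W)\in[0,1]$ be the point where it equals $1$. Note that $\delta_a([t,t])=\beta(t)$.

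\begin{lem}\label{extremes}
For every $E\in\Ca$ and every window $W=[u,v]$,
\[
\delta_a(W)-\frac1u\le\Delta_E(W)\le\min_W\beta+\frac1u,\qquad
\Delta_{C_a}(W)\ge\min_W\beta-\frac5u .
\]
For $\theta\in(0,1]$, the lower and upper limits of $\delta_a([\theta v,v])$ as $v\to\infty$ are $\varphi_{\lB}(\theta)$ and $\varphi_{\uB}(\theta)$.
\end{lem}

\begin{proof}
A cover of total weight $A$ has at most $2^yA$ members and total length at most $2^{-c}A$. Lemma~\ref{counting}(a) gives $V(2^{-c-y})\le2^{1-c}A$, so $M_E(s,c,y)\ge P(c,y)/2$. For $t\in W$, Lemma~\ref{counting}(b) with $\rho=2^{-t}$ gives $M_E^{\beta(t)}(W)\le2$. The first two inequalities now follow from \eqref{scaling}.

Let $\mu$ give mass $2^{-k}$ to each interval of step $k$ of $C_a$, and let $U$ be an interval of length $\rho=2^{-t}\in[s_{k+1},s_k)$. Then $\mu(U)\le4\cdot2^{-k}$, since for $k\ge1$ it meets at most two intervals of step $k-1$. Also $V(\rho)\le2^{k+1}\rho+x_{2^{k+1}}\le2^{k+2}\rho$. Hence $\mu(U)\le16\rho/V(\rho)=16\rho^{\beta(t)}$, and Lemma~\ref{exponent}(c) applies.

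Finally let $s=\delta_a([\theta v,v])$ and $t=(1-s)\theta v+sv$. The equation defining $s$ says that $\beta(t)=sv/t$, that is, $s=\varphi_{\beta(t)}(\theta)$. Since $t\in[\theta v,v]$ depends continuously on $v$, it takes all large values.
\end{proof}

In particular, for every $a$ and $\theta\in(0,1]$,
\begin{equation}\label{Cantor}
\uda C_a=\limsup_{v\to\infty}\ \min_{[\theta v,v]}\beta,\qquad \da C_a=\lB,
\end{equation}
and $C_a$ has the largest intermediate dimensions in $\Ca$. Under regularity assumptions this is in \cite{AM} and \cite[Remark 4.13]{Ang}. The estimate for $\mu$ also recovers the known equality $\dimh C_a=\lB$. The smallest values are $\da D_a=\varphi_{\lB}(\theta)$ and $\uda D_a=\varphi_{\uB}(\theta)$ \cite[Theorem 4.3]{AM}.

\section{Attainable dimension functions}\label{main}

\subsection{Elementary functions}\label{ss class}

The function $h_{\vartheta,s}$ equals $s$ on $[\vartheta,1]$. To the left of $\vartheta$ it solves $h'=h(1-h)/\theta$. For fixed $\theta>0$, its value is continuous in $(\vartheta,s)\in[0,1]^2$.

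\begin{lem}\label{quotient}
Let $h\in\HH$. If $h(1)\in\{0,1\}$, then $h$ is constant on $(0,1]$. Otherwise $h(\theta)/(\theta(1-h(\theta)))$ is positive and non-increasing on $(0,1]$. In all cases $h\ge h_{\vartheta,h(\vartheta)}$ on $(0,1]$, for every $\vartheta\in(0,1]$.
\end{lem}

\begin{proof}
The first claim holds because $h$ and $\theta(1-h(\theta))$ are non-decreasing. The second is \cite[Lemma 4.7]{Ang}, and the third follows from the first two.
\end{proof}

\subsection{Blocks and chains}\label{ss chains}

For positive integers $c,y$ with $y\le c^2$, let
\[
\Lambda(c,y)=\begin{cases}
\{n:2^{-c-y-1}<a_n\le2^{-c-y}\}&\text{if }y<c^2,\\
\{n:a_n\le2^{-c-y}\}&\text{if }y=c^2.
\end{cases}
\]

\begin{defi}\label{def chain}
The pair $(c,y)$ is a \emph{block} if $\sum_{n\in\Lambda(c,y)}a_n\ge2^{-c}$. It is \emph{long} if $y=c^2$. For $s\in(0,1)$, its \emph{$s$-interval} is $[c/(1-s),\,y/s]$, which may be empty. A \emph{chain} $T$ consists of a level $s_T\in(0,1)$ and a window $[u_T,v_T]$ which is the union of finitely many non-empty $s_T$-intervals of blocks. We write $c_T=(1-s_T)u_T$, $y_T=s_Tv_T$, $h_T=h_{u_T/v_T,s_T}$ and
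\[
e_T([u,v])=\min\Bigl\{s_T,\ 1-\frac{c_T}{u},\ \frac{y_T}{v}\Bigr\}.
\]
\end{defi}

Thus $c_T$ is the least first coordinate and $y_T$ the largest second coordinate of the blocks of $T$. A direct calculation gives
\begin{equation}\label{hT}
h_T(\theta)=\min\Bigl\{s_T,\frac{\theta y_T}{c_T+\theta y_T}\Bigr\}=\max_{v>0}e_T([\theta v,v]),
\end{equation}
with the maximum attained at $v=y_T+c_T/\theta$.

A block satisfies $P(c,y)\ge1$. Hence
\begin{equation}\label{block delta}
\delta_a([u,v])\ge\min\{1-c/u,\ y/v\}\quad\text{for every window}.
\end{equation}
In particular $\beta\ge s$ on its $s$-interval, and $\beta(c+y)\ge y/(c+y)$. So there are only finitely many long blocks unless $\uB=1$. If the $s$-interval of a block contains $t$, then
\begin{equation}\label{sizes}
\sqrt{st}\le c\le t\quad\text{and}\quad y\le t^2 .
\end{equation}
Consequently, if we choose for each $t$ in a window $W$ a block whose $s$-interval contains $t$, the chosen blocks are finitely many and form a chain containing $W$.

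Chains can be \emph{trimmed}. Suppose that $0<s\le e_T(W)$. The $s$-intervals of the blocks of $T$ contain their $s_T$-intervals, so their union is $[c_T/(1-s),y_T/s]\supseteq W$. Take a minimal subcover of $W$. It can be ordered so that both coordinates increase strictly and consecutive intervals intersect, and all its intervals meet $W$. It is a chain $T'$ of level $s$ with $e_{T'}(W)=s$ and $e_{T'}\le e_T$. This also shows that $e_T(W)\le\min_W\beta$.

The next lemma produces blocks.

\begin{lem}\label{extraction}
Let $\eta>0$ and let $t$ be large in terms of $\eta$. Let $s\in[\eta,1-\eta]$, $\rho=2^{-t}$, $c^*\in[-\infty,(1-s)t]$ and $y^*\in[st,\infty]$. Suppose that
\[
\Sigma(s,t,c^*,y^*):=\rho^{s-1}\sum_{2^{-y^*}\rho^{1-s}\le a_n\le2^{-c^*}\rho^s}\min\{a_n,\rho\}\ \ge\ 2^{\eta t}.
\]
Then $t$ lies in the $s$-interval of a block $(c,y)$ with $c\ge c^*-2$ and $y\le y^*+2$.
\end{lem}

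\begin{proof}
Let $c_0=\lfloor(1-s)t\rfloor$ and $y_0=\lceil st\rceil$. Divide the indices into the classes $\{n:2^{-j-1}<a_n\le2^{-j}\}$, $0\le j<c_0+c_0^2$, and the class $\Lambda(c_0,c_0^2)$. There are at most $3t^2$ classes, so one of them contributes at least $2^{\eta t/2}$ to $\Sigma$.

If it is the last one, then $(c_0,c_0^2)$ is a block, and its $s$-interval contains $t$. As the class meets the range of summation, $y^*+(1-s)t\ge c_0+c_0^2$. Thus $c_0^2\le y^*+1$, and this block will do.

Otherwise it is a class $j$ with $c^*+st-1<j\le y^*+(1-s)t$. This class has total length at least $2^{\eta t/2}\rho^{1-s}$ and at least $2^{\eta t/2}\rho^{-s}$ elements. Put $c=\min\{c_0,j-y_0\}$ and $y=j-c=\max\{j-c_0,y_0\}$. The total length of the class is then at least $2^{\eta t/2-2-c}$. It is also at most $1$, so $c\ge\eta t/2-2$. If $c=c_0$, then $y=j-c_0<c^2$, and otherwise $y=y_0\le t+1<c^2$. Hence $(c,y)$ is a block, with $c\le(1-s)t$ and $y\ge st$. The bounds on $j$ give $c\ge c^*-2$ and $y\le y^*+1$.
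\end{proof}

Since $\Sigma(s,t,-\infty,\infty)=2^{(\beta(t)-s)t}$, we obtain the following.

\begin{cor}\label{cover by chain}
Let $\eta>0$. If $W$ is a far window and $\eta\le s\le\min_W\beta-\eta$, then $W$ is contained in a chain of level $s$, all of whose intervals meet $W$.
\end{cor}

\subsection{From sets to chains}\label{ss necessity}

Suppose that a set becomes much cheaper to cover when we allow larger intervals, and also when we allow smaller ones. The next lemma says that it must then have many gaps in a specific range.

\begin{lem}\label{gluing}
Let $E\in\Ca$, $s\in(0,1)$, $0\le c^*\le c$, $0\le y\le y^*\le\infty$ and $c/(1-s)\le t\le y/s$. Then
\[
M_E(s,c,y)\le3M_E(s,c^*,y)+4M_E(s,c,y^*)+\Sigma(s,t,c^*,y^*),
\]
where the middle term is omitted if $y^*=\infty$.
\end{lem}

\begin{proof}
Let $\mathcal U$ and $\mathcal U'$ be covers of $E$ of total weights $A$ and $A'$ for the parameters $(s,c^*,y)$ and $(s,c,y^*)$, respectively. If $y^*=\infty$, take $\mathcal U'=\varnothing$ and $A'=0$ instead. Put $\rho=2^{-t}$. Call an interval \emph{short} if its length is at most $\rho$, and \emph{wide} otherwise.

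We keep the short members of $\mathcal U$ and the wide members of $\mathcal U'$. Since $2^c|U|\le|U|^s$ for short $U$ and $2^{-y}\le|U|^s$ for wide $U$, their weights do not change when the parameters become $(s,c,y)$. They cost at most $A+A'$. What remains of $E$ lies in the set $X$ obtained from the union of the wide members of $\mathcal U$ by removing the wide members of $\mathcal U'$. This set has at most $(A+A')\rho^{-s}$ components and measure at most $2^{-c^*}A$. An interval of length $\rho$ has weight $\rho^s$. By Lemma~\ref{counting}(b), $E\cap X$ can therefore be covered at cost
\[
A+A'+\rho^{s-1}\sum_{J\subset X}\min\{|J|,\rho\},
\]
where $J$ runs over the gaps of $E$.

At most $A\rho^{-s}$ gaps in $X$ are longer than $2^{-c^*}\rho^s$, and they contribute at most $A$ to the last term. Consider next the gaps in $X$ shorter than $2^{-y^*}\rho^{1-s}$. Those contained in a member of $\mathcal U'$ are contained in a short one, so their total length is at most $\rho^{1-s}A'$. By Lemma~\ref{counting}(a) there are at most $\#\mathcal U'\le2^{y^*}A'$ others, again of total length at most $\rho^{1-s}A'$. These gaps thus contribute at most $2A'$. All the remaining gaps contribute at most $\Sigma(s,t,c^*,y^*)$.
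\end{proof}

\begin{prop}\label{necessity}
Let $E\in\Ca$ and $0<\epsilon\le1/10$. For every far window $W=[u,v]$ of ratio at least $\epsilon$ with $\Delta_E(W)\ge2\epsilon$, there is a chain $T$ such that
\[
e_T(W)=\Delta_E(W)-\epsilon,\qquad c_T\ge\epsilon u/4,\qquad y_T\le v^2,
\]
and $e_T(W')\le\Delta_E(W')+\epsilon$ for every window $W'$ of ratio at least $\epsilon$.
\end{prop}

\begin{proof}
Let $s=\Delta_E(W)-\epsilon\in[\epsilon,1-\epsilon]$, $\gamma=\epsilon^3u$ and $j_0=\lceil\epsilon^{-6}\rceil$. Consider the pairs
\[
(c,y)=\bigl((1-s)u-i\gamma,\ sv+j\gamma\bigr)
\]
with integers $i\ge0$ and $0\le j\le j_0$ such that $c\ge0$. Choose one that maximizes $14^{i+j}M_E(s,c,y)$, and write $M=M_E(s,c,y)$. By \eqref{scaling}, the value at $i=j=0$ is at least $2^{\epsilon u}$. Since $i+j$ is bounded in terms of $\epsilon$, we get $M\ge2^{1+\epsilon u/2}$ for large $u$. As $M\le2^c$, it follows that $c\ge\epsilon u/2>\gamma$.

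Put $c^*=c-\gamma$. Put $y^*=y+\gamma$ if $j<j_0$, and $y^*=\infty$ if $j=j_0$. By maximality, $M_E(s,c^*,y)\le M/14$, and also $M_E(s,c,y^*)\le M/14$ if $j<j_0$. Lemma~\ref{gluing} gives
\[
\Sigma(s,t,c^*,y^*)\ge M/2\ge2^{\epsilon^2t/2}\qquad\text{for all }t\in W.
\]
By Lemma~\ref{extraction} we obtain a chain $T$ of level $s$ containing $W$, all of whose intervals meet $W$. It satisfies $c_T\ge c-2\gamma\ge\epsilon u/4$, and $y_T\le y+2\gamma$ if $j<j_0$. Clearly $e_T(W)=s$, and $y_T\le v^2$ by \eqref{sizes}.

Let $W'=[u',v']$ have ratio at least $\epsilon$. We may assume $e_T(W')>0$. Then $u'>c_T$, so $2\gamma\le8\epsilon^2c_T\le\epsilon u'$. If $j<j_0$ or $v'\le y$, Lemma~\ref{exponent}(b) gives
\[
e_T(W')\le\min\{s,1-c/u',y/v'\}+\epsilon\le\Delta_E(W')+\epsilon.
\]
Otherwise $v'>y\ge j_0\gamma\ge\epsilon^{-2}v$, so $u'\ge v/\epsilon$. The chain has a block $(c',y_T)$, and $c'\le v\le\epsilon u'$. By \eqref{block delta}, $\delta_a(W')\ge\min\{1-\epsilon,y_T/v'\}\ge e_T(W')$. Lemma~\ref{extremes} completes the proof.
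\end{proof}

\subsection{Towers}\label{ss towers}

We now turn a sequence of blocks into a set. Let $0<\eta<s<1$ and $m\in\mathbb N\cup\{\infty\}$. Let $(c_i,y_i)$, $1\le i\le m$, be blocks with both coordinates strictly increasing, whose $s$-intervals are non-empty and such that consecutive ones intersect. Suppose we are given disjoint finite sets $G_i\subset\Lambda(c_i,y_i)$ such that
\begin{equation}\label{reservoir}
2^{1-(1+\eta)c_i}\le L_i:=\sum_{n\in G_i}a_n\le2^{-c_i},\qquad x_n\ge2^{-c_i-1}\ \text{ for }n\in G_i.
\end{equation}
Put $t_i=c_i/(1-s)$, and $t_{m+1}=y_m/s$ if $m<\infty$, so that $t_i\le t_{i+1}\le y_i/s$. Let $N_1=1$ and $N_{i+1}=2^{\lfloor(s-\eta)t_{i+1}\rfloor}$. For $n\in G_i$,
\[
N_{i+1}a_n\le2^{(s-\eta)t_{i+1}-c_i-y_i}\le2^{-c_i-\eta t_i}\le L_i/2.
\]
Deal the gaps of $G_i$ into $N_{i+1}$ piles, always adding to a pile of least total length. The totals never differ by more than $L_i/(2N_{i+1})$, so each pile ends with at least this length. The gaps of a pile, laid side by side, form a \emph{string}.

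Take the rooted tree whose $i$-th generation has $N_i$ vertices, each with $N_{i+1}/N_i$ children. Attach one string from $G_i$ to each vertex of generation $i+1$. To a vertex $\omega$ assign a closed interval $I_\omega$ whose length is that of all the strings attached to proper descendants of $\omega$. We place these so that $I_\omega$ is tiled from left to right by $I_{\omega'}$ followed by the string of $\omega'$, as $\omega'$ runs over the children of $\omega$. The \emph{tower} $F$ is the interval of the root with all the gaps removed.

The intervals of generation $i$ have total length at most $2^{1-c_i}$. Together with the endpoints of the gaps from $G_1,\dots,G_{i-1}$, they cover $F$. If $m<\infty$, then $F$ consists of the endpoints of its gaps. By concavity, the intervals $I$ of generation $i\le m$ satisfy
\begin{equation}\label{generation}
\sum|I|^\sigma\le N_i^{1-\sigma}2^{\sigma(1-c_i)}\le2\cdot2^{-(\sigma-s)t_i}\qquad(s\le\sigma\le1).
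\end{equation}
Write $e_F([u,v])=\min\{s,1-c_1/u,y_m/v\}$, with $y_\infty=\infty$.

\begin{lem}\label{tower lower}
If $m<\infty$ and $W=[u,v]\subset[t_1,t_{m+1}]$, then $\Delta_F(W)\ge s-\eta-3/u$. If $m=\infty$, then $s-\eta\le\dimh F\le s$.
\end{lem}

\begin{proof}
Let $\mu$ be the measure on $F$ giving mass $1/N_i$ to each interval of generation $i$. Let $U$ be an interval with $|U|=2^{-t}$ and $t_i\le t\le t_{i+1}$. If $U$ meets $k$ intervals of generation $i+1$, it contains $k-1$ strings from $G_i$. Therefore
\[
\mu(U)\le\frac1{N_{i+1}}+\frac{2|U|}{L_i}\le2\cdot2^{-(s-\eta)t_{i+1}}+2^{-t+(1-s+\eta)t_i}\le3|U|^{s-\eta}.
\]
The lower bounds follow from Lemma~\ref{exponent}(c) and the mass distribution principle. The upper bound follows from \eqref{generation}.
\end{proof}

\begin{lem}\label{tower upper}
There is an absolute constant $K$ with the following property. Let $\epsilon>0$, let $W=[u,v]$ have ratio at least $\epsilon$, with $u$ large in terms of $\epsilon$, and let $\delta_a(W)+\epsilon\le\sigma\le1-\epsilon$. Then $M_F^\sigma(W)\le K2^{-\epsilon^2u}$ for every tower $F$ with $e_F(W)\le\sigma-\epsilon$. The same bound holds for the set obtained by laying any subfamily of the gaps side by side in decreasing order.
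\end{lem}

\begin{proof}
Put $c=(1-\sigma)u$ and $y=\sigma v$. Both are at least $\epsilon u$, and $P(c,y)\le2^{-\epsilon u}$. Call a gap \emph{large} if it is longer than $2^{-c-y}$. There are at most $2^{y-\epsilon u}$ large gaps, and the others have total length at most $2^{-c-\epsilon u}$. A set of $O(2^{y-\epsilon u})$ points has total weight $O(2^{-\epsilon u})$, and one interval of length $O(2^{-c-\epsilon u})$ has weight $O(2^{-\epsilon^2u})$. This proves the last assertion. Moreover, the second condition in \eqref{reservoir} gives
\begin{equation}\label{dichotomy}
c_i<c+\epsilon u-1\quad\Longrightarrow\quad\text{all gaps from }G_i\text{ are large}.
\end{equation}
There are three cases, according to which term of $e_F(W)$ is at most $\sigma-\epsilon$.

Suppose $c_1\ge c+\epsilon u$. Then $F$ lies in one interval of length at most $2^{1-c-\epsilon u}$.

Suppose $y_m\le y-\epsilon v$. A block which is not long has $\#G_i\le2^{y_i+1}$, so such blocks supply at most $4\cdot2^{y-\epsilon u}$ gaps. A long block has $c_i\le\sqrt v$, so it supplies only large gaps by \eqref{dichotomy}. Thus $F$ has $O(2^{y-\epsilon u})$ points.

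Finally suppose $s\le\sigma-\epsilon$. Let $i$ be the first index with $c_i\ge c+\epsilon u-1$. If there is none, $F$ consists of endpoints of large gaps and we are done. Otherwise the gaps from $G_1,\dots,G_{i-1}$ are large, and it remains to bound the weight of the intervals of generation $i$. Their number is at most $\max\{1,\#G_{i-1}\}\le2^{y-\epsilon u}$, where $G_0=\varnothing$. Their total length is at most $4\cdot2^{-c-\epsilon u}$. The sum of their $\sigma$-th powers is at most $2\cdot2^{-\epsilon^2u}$ by \eqref{generation}, as $t_i\ge\epsilon u$. These three estimates control the three terms of the weight.
\end{proof}

\subsection{Prescribing the intermediate dimensions}\label{ss main}

For a family $\TT$ of chains, possibly empty, define
\[
\Psi_\TT(W)=\max\Bigl\{\delta_a(W),\ \sup_{T\in\TT}e_T(W)\Bigr\}.
\]
These functions describe all the covering exponents that occur in $\Ca$.

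\begin{theo}\label{structure}
Let $a$ be any positive, non-increasing sequence with sum $1$.
\begin{enumerate}
\item[(i)] For every $E\in\Ca$ there is a family $\TT$ of chains with $\Delta_E\sim\Psi_\TT$.
\item[(ii)] For every family $\TT$ of chains and every $d\in[0,\lB]$ there is $E\in\Ca$ with $\dimh E=d$ and $\Delta_E\sim\max\{d,\Psi_\TT\}$.
\end{enumerate}
\end{theo}

In (ii) we use one finite tower for each window with integer endpoints, and a sequence of infinite towers for the Hausdorff dimension. Only polynomially many towers matter at a given scale. They can therefore share the gaps at a polynomial loss, and the estimates of Lemma~\ref{tower upper} can be added on each window. This takes the place of finite stability, which fails for the lower dimensions.

\begin{proof}
(i) Let $\epsilon_k=1/(k+10)$, and let $Z_k\uparrow\infty$ exceed the thresholds of Proposition~\ref{necessity} for $\epsilon_k$. Let $\TT_k$ consist of the chains given by that proposition for the windows with $Z_k\le u<Z_{k+1}$, ratio at least $\epsilon_k$ and $\Delta_E\ge2\epsilon_k$. Put $\TT=\bigcup_k\TT_k$, and consider windows $W$ of a fixed ratio $\theta$ tending to infinity. Then $\Psi_\TT(W)\ge\Delta_E(W)-o(1)$ by construction. Fix $k$ with $\epsilon_k\le\theta$. On $\TT_1\cup\dots\cup\TT_{k-1}$ the numbers $y_T$ are bounded, so $e_T(W)\le o(1)$ uniformly. The other chains satisfy $e_T(W)\le\Delta_E(W)+\epsilon_k$, and $\delta_a(W)\le\Delta_E(W)+o(1)$. Letting $k\to\infty$ proves (i).

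(ii) \emph{Step 1. The blocks.} Fix a large $u_1$. Let $W=[u,v]$ have integer endpoints with $u_1\le u\le v\le u^2$, and put $\eta=1/\log u$. If $\sup_\TT e_T(W)>2\eta$, choose $T\in\TT$ such that $s=e_T(W)$ is within $\eta$ of the supremum, and trim $T$ to $W$ at level $s$. This gives the parameters and blocks of a finite tower $F_W$ with $e_{F_W}\le e_T$. By \eqref{sizes}, its blocks have $u^{1/3}\le c\le u^2$. If $u_1$ is large enough, they satisfy
\begin{equation}\label{room}
c\ge2\quad\text{and}\quad 2^{\eta c}\ge16c^{22}.
\end{equation}

If $d>0$, then for each $k\ge1$ put $\eta=d/(k+2)$ and $s=d-\eta<\lB$. By Corollary~\ref{cover by chain} and \eqref{sizes}, the $s$-intervals of blocks form a locally finite cover of a half-line. Starting from a large point, take the interval that contains the current point and reaches furthest to the right, move to its right endpoint, and repeat. Both endpoints increase strictly, so this gives the blocks of an infinite tower $F_k$, with $e_{F_k}\le d$. By \eqref{sizes} we can start so far out that $c_1\ge k$ and \eqref{room} holds for all the blocks.

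\emph{Step 2. Sharing the gaps.} Consider the pairs formed by a tower and one of its blocks. For $z\ge2$, at most $z^3\cdot z^6\cdot z+z^2\le z^{11}$ pairs have $c\le z$. Number the pairs in order of non-decreasing $c$, so that the $q$-th pair has $q\le c^{11}$. For $2^i\le q<2^{i+1}$ let
\[
A_q=\{n\in\mathbb N:n\equiv2^i(2(q-2^i)+1)\bmod r_q\},\qquad r_q=2^{2i+1}\le2c^{22}.
\]
These arithmetic progressions are pairwise disjoint.

Let $(c,y)$ be the block of the $q$-th pair. The set $\Lambda(c,y)$ is an interval of integers. Let $\Lambda'$ be its shortest initial segment of total length at least $2^{-c-1}$. This total length is at most $2^{-c}$, and $x_n\ge2^{-c-1}$ for $n\in\Lambda'$. Assign to the pair the set $G=\Lambda'\cap A_q$. Since $a$ is monotone,
\[
\sum_{n\in G}a_n\ge\frac{2^{-c-1}}{r_q}-2^{-c-y}\ge\frac{2^{-c-2}}{r_q}\ge2^{1-(1+\eta)c}.
\]
Here we used \eqref{room} and $y\ge sc\ge\eta c$. Thus \eqref{reservoir} holds, and all the towers can be built from disjoint families of gaps.

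\emph{Step 3. The set.} Place the towers side by side from $0$, in order of non-decreasing $c_1$. Fill the rest of $[0,1]$ with the unused gaps, in decreasing order from the right. This defines $E\in\Ca$. Apart from the infinite towers $E$ is countable, so $\dimh E=d$ by Lemma~\ref{tower lower}.

\emph{Step 4. The lower bound.} Consider windows $W'$ of fixed ratio tending to infinity. By Lemmas~\ref{exponent}(a) and~\ref{extremes}, $\Delta_E(W')\ge\max\{d,\delta_a(W')\}-o(1)$. Let $W=[u,v]$ be the smallest window with integer endpoints containing $W'$. If $e_T(W')>0$, then $e_T(W)\ge e_T(W')-1/u$. Hence Lemma~\ref{tower lower}, applied to $F_W$ when this tower exists, gives
\[
\Delta_E(W')\ge\Delta_E(W)\ge\sup_{T\in\TT}e_T(W')-\frac2{\log u}-\frac4u .
\]

\emph{Step 5. The upper bound.} Fix $\epsilon>0$, and let $W=[u,v]$ be a far window of ratio at least $\epsilon$. Put $\sigma=\max\{d,\Psi_\TT(W)\}+\epsilon$ and suppose first that $\sigma\le1-\epsilon$. The towers with $c_1>2v$ lie in one interval of length at most $\sum_{c>2v}c^{11}2^{1-c}\le2^{-v}$, whose weight is $2^{-\sigma v}$. There are at most $(2v)^{11}$ other towers. Lemma~\ref{tower upper} applies to each of them and to the part made of unused gaps. Therefore
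\[
M_E^\sigma(W)\le2^{-\sigma v}+K\bigl((2v)^{11}+1\bigr)2^{-\epsilon^2u}<1,
\]
and $\Delta_E(W)\le\sigma$. If $\sigma>1-\epsilon$, then trivially $\Delta_E(W)\le\sigma+\epsilon$. As $\epsilon$ is arbitrary, the proof is complete.
\end{proof}

We now read off the attainable functions. Recall that $\Gamma(a)$ is the compact set of limits of $(u_T/v_T,s_T)$ along sequences of chains with $v_T\to\infty$.

\begin{theo}\label{upper}
Let $a$ be any positive, non-increasing sequence with sum $1$. A function $h:[0,1]\to[0,1]$ belongs to $\FU(a)$ if and only if there is a set $\Gamma'\subseteq\Gamma(a)$ such that
\begin{equation}\label{envelope}
h(\theta)=\max\Bigl\{\varphi_{\uB}(\theta),\ \sup_{(\vartheta,s)\in\Gamma'}h_{\vartheta,s}(\theta)\Bigr\}\qquad\text{for all }\theta\in(0,1],
\end{equation}
and $h(0)\le\min\{\lB,h(0^+)\}$. The set $\Gamma'$ may be taken compact, and it may be empty.
\end{theo}

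\begin{proof}
Given $\TT$, let $\Gamma_\TT$ be the compact set defined like $\Gamma(a)$ but with chains from $\TT$ only. We claim that $\limsup_v\Psi_\TT([\theta v,v])$ is the right side of \eqref{envelope} with $\Gamma'=\Gamma_\TT$. The term $\delta_a$ accounts for $\varphi_{\uB}$ by Lemma~\ref{extremes}. If $e_{T_k}([\theta v_k,v_k])$ has a positive limit and $v_k\to\infty$, then $v_{T_k}\ge y_{T_k}\to\infty$. By \eqref{hT}, the limit is then at most $h_{\vartheta,s}(\theta)$ for some $(\vartheta,s)\in\Gamma_\TT$. Conversely, if chains $T_k$ define a point $(\vartheta,s)\in\Gamma_\TT$ with $s>0$, then $y_{T_k}\to\infty$. The windows attaining the maximum in \eqref{hT} thus tend to infinity, and the claim follows.

Theorem~\ref{structure}(i) now gives the necessity of \eqref{envelope}, and the condition on $h(0)$ is clear. For sufficiency we may replace $\Gamma'$ by its closure. Choose points $p_k\in\Gamma'$ accumulating at every point of $\Gamma'$, with repetitions allowed. Choose chains $T_k$ with $v_{T_k}\ge k$ and with $(u_{T_k}/v_{T_k},s_{T_k})$ within $1/k$ of $p_k$. Then $\TT=\{T_k\}$ has $\Gamma_\TT=\Gamma'$; if $\Gamma'$ is empty, take $\TT$ empty. Apply Theorem~\ref{structure}(ii) with $d=h(0)$.
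\end{proof}

The lower dimensions must be supported on every window, while some windows must stay cheap. This is expressed by the following condition on $h_1,h_2\in\HH$, which involves only these functions and the sequence $a$.

\begin{enumerate}
\item[(L)] For all $\theta\in(0,1]$ and $\epsilon>0$ there are a number $u_0$ and arbitrarily far windows $W$ of ratio $\theta$ with these two properties. First, $\delta_a(W)\le h_1(\theta)+\epsilon$. Second, for every window $W'\subset[u_0,\infty)$ of ratio $\theta'\ge\epsilon$ with $h_1(\theta')>\epsilon$, some chain $T$ satisfies
\[
e_T(W')\ge h_1(\theta')-\epsilon,\qquad e_T(W)\le h_1(\theta)+\epsilon,\qquad h_T\le h_2+\epsilon\ \text{ on }[\epsilon,1].
\]
\end{enumerate}

\begin{theo}\label{pairs}
Let $a$ be any positive, non-increasing sequence with sum $1$, and let $h_1,h_2\in\HH$. There is $E\in\Ca$ with $\da E=h_1(\theta)$ and $\uda E=h_2(\theta)$ for all $\theta\in[0,1]$ if and only if $h_1(0)=h_2(0)$, $h_2\in\FU(a)$ and {\rm(L)} holds. Moreover, $h_1\in\FL(a)$ if and only if {\rm(L)} holds with $h_2\equiv1$.
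\end{theo}

\begin{proof}
Let $E$ realize $(h_1,h_2)$. Given $\theta$ and $\epsilon$, put $\epsilon'=\min\{\epsilon,\theta,1/10\}/4$. There are arbitrarily far windows $W$ of ratio $\theta$ with $\Delta_E(W)\le h_1(\theta)+\epsilon'$, and they have the first property by Lemma~\ref{extremes}. For far $W'$ as in (L), let $T$ be the chain given by Proposition~\ref{necessity} for $W'$ and $\epsilon'$. The first two inequalities follow from that proposition and Lemma~\ref{exponent}(a). So does the third, because the windows attaining the maximum in \eqref{hT} lie beyond $c_T$, which is large. This proves necessity in both statements.

We can run the same argument with windows $W'$ of ratio $\theta$ such that $\Delta_E(W')\ge h_2(\theta)-\epsilon'$. It shows that if $h_2\in\FU(a)$ and $h_2(\theta)>\epsilon$, then there are chains with arbitrarily large $c_T$ and
\begin{equation}\label{witness}
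h_T(\theta)\ge h_2(\theta)-\epsilon,\qquad h_T\le h_2+\epsilon\ \text{ on }[\epsilon,1].
\end{equation}

For sufficiency, let $(\theta_k)$ list each rational in $(0,1]$ infinitely often. Let $u_0(k)$ be the number in (L) for $\theta_k$ and $\epsilon=1/k$. Put $v_0=1$ and $Z_1=\max\{1,u_0(1)\}$. We define inductively windows $W_k=[u_k,v_k]$, numbers $Z_{k+1}$, and families $\TT_k$ on each of which $y_T$ is bounded. Take $W_k$ from (L), so far that $v_k\ge v_{k-1}+1$ and $v_k\ge ky_T$ for all chains chosen earlier. Let
\[
Z_{k+1}=\max\{Z_k+1,\ u_0(k+1),\ (k+1)v_k^2\}.
\]
For each window $W'=[u',v']$ with $Z_k\le u'<Z_{k+1}$, ratio $\theta'\ge1/k$ and $h_1(\theta')\ge2/k$, take the chain $T$ given by (L). Trim it to $W'$ at level $e_T(W')\ge1/k$, which preserves the three inequalities, and put it in $\TT_k$. By \eqref{sizes}, these chains have $c_T\ge\sqrt{Z_k/k}\ge v_{k-1}$ and $y_T\le(kZ_{k+1})^2$. If $h_2(\theta_k)>1/k$, add to $\TT_k$ one extra chain with $c_T\ge v_k$ satisfying \eqref{witness} for $\theta_k$ and $1/k$. Let $\TT=\bigcup_k\TT_k$.

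By construction $\liminf_v\Psi_\TT([\theta v,v])\ge h_1(\theta)$ for all $\theta\in(0,1]$. On $W_k$, the chains from earlier stages have $e_T\le1/k$, while those from later stages and the extra chain have $e_T\le0$. Hence $\Psi_\TT(W_k)\le h_1(\theta_k)+1/k$, and the lower limit equals $h_1(\theta)$ for rational $\theta$.

The first $k$ stages do not affect the upper limit, since $y_T$ is bounded on them. The later chains have $h_T\le h_2+1/k$ on $[1/k,1]$, and $\varphi_{\uB}\le h_2$. So the upper limit is at most $h_2(\theta)$. The extra chains give equality for rational $\theta$.

Now $h_1(0)\le h_1(1)=\liminf_t\Psi_\TT([t,t])=\lB$, so we may apply Theorem~\ref{structure}(ii) with $d=h_1(0)$. The dimension functions of the resulting set agree with $h_1$ and $h_2$ at the rationals, and hence everywhere by continuity. For the last statement, omit the extra chains and ignore the upper limit.
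\end{proof}

\begin{cor}\label{fixed}
For every $a$ and $\theta\in(0,1]$,
\begin{align*}
\{\da E:E\in\Ca\}&=[\da D_a,\da C_a],\\
\{\uda E:E\in\Ca\}&=[\uda D_a,\uda C_a].
\end{align*}
\end{cor}

\begin{proof}
The inclusions $\subseteq$ follow from Lemma~\ref{extremes}. Conversely, let $\TT$ consist of all chains of level at most $s$. By Corollary~\ref{cover by chain}, $\Psi_\TT(W)\sim\max\{\delta_a(W),\min\{s,\min_W\beta\}\}$. Apply Theorem~\ref{structure}(ii) with $d=0$. By \eqref{Cantor}, the resulting set has $\uda E=\max\{\varphi_{\uB}(\theta),\min\{s,\uda C_a\}\}$. If $s\le\lB$, it also has $\da E=\max\{\varphi_{\lB}(\theta),s\}$.
\end{proof}

\subsection{When the Cantor set determines the answer}\label{ss regular}

\begin{cor}\label{exactly when}
Formula \eqref{descU} holds if and only if $\Gamma(a)$ contains every point $(\vartheta,s)$ with $0<\vartheta\le1$ and $\varphi_{\uB}(\vartheta)<s\le\overline{\dim}_{\,\vartheta}C_a$.
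\end{cor}

\begin{proof}
The inclusion $\subseteq$ in \eqref{descU} always holds, by Section~\ref{comp}. Suppose that $\Gamma(a)$ contains these points, and let $h$ belong to the right side of \eqref{descU}. By Lemma~\ref{quotient}, \eqref{envelope} holds with $\Gamma'=\{(\vartheta,h(\vartheta)):\vartheta>0,\ h(\vartheta)>\varphi_{\uB}(\vartheta)\}$. So $h\in\FU(a)$.

Conversely, assume \eqref{descU} and take such a point. Necessarily $\vartheta<1$ and $0<s<1$. The function $h=\max\{h_{\vartheta,s},\varphi_{\uB}\}$, with $h(0)=0$, is in $\HH$, and it is at most $\uda C_a$ by Lemma~\ref{quotient}. Hence it is attained. By Theorem~\ref{upper} and compactness, some $(\vartheta',s')\in\Gamma(a)$ satisfies $h_{\vartheta',s'}\le h$ with equality at $\vartheta$. Near $\vartheta$, the function $h$ is strictly increasing on the left and constant on the right. This forces $(\vartheta',s')=(\vartheta,s)$.
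\end{proof}

Consider the conditions
\[
\text{(H1)}\quad\lim_{n\to\infty}\frac{\log x_{2n}}{\log x_n}=1,\qquad\qquad
\text{(H2)}\quad\limsup_{n\to\infty}\frac{\log a_n}{\log(x_n/n)}\le1.
\]
The upper bound in \eqref{H} makes $x_n/x_{2n}$ bounded, so it implies (H1). The lower bound gives $x_{4n}\le\lambda x_n$ for some $\lambda<1$. Then $(1-\lambda)x_n\le3na_n$, which implies (H2). The two conditions give control of the two ends of a chain.

\begin{lem}\label{tight}
Let $\eta>0$, let $t$ be large, and let $s\in[\eta,1-\eta]$ satisfy $\beta(t)\ge s+\eta/2$. Then $t$ lies in the $s$-interval of a block $(c,y)$ such that $c\ge(1-s-2\eta)t$ if {\rm(H1)} holds, and $y\le(s+2\eta)t$ if {\rm(H2)} holds.
\end{lem}

\begin{proof}
Let $\rho=2^{-t}$. Write $V=V(\rho)=V_++V_0+V_-$, where $V_+$ collects the terms with $a_n>\rho^{1-\eta}$ and $V_-$ those with $a_n<\rho^{1+\eta}$.

Assume (H1), and let $k$ be the number of terms in $V_+=k\rho$. If $a_{2k}>\rho$, then $V_+\le V_0$. Otherwise $x_{2k}\le V$. Since $x_{\lceil k/2\rceil}\ge k\rho^{1-\eta}/2\ge\rho$, two applications of (H1) give $x_{2k}\ge\rho^{o(1)}x_{\lceil k/2\rceil}\ge\rho^{-\eta/2}V_+$. In either case $V_+\le V_0+\rho^{\eta/2}V$.

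Assume (H2), and let $k$ be the first index in $V_-$. Then $V_-=x_k\le ka_k^{1-o(1)}\le k\rho^{1+\eta-o(1)}$, while $V_++V_0\ge(k-1)\rho^{1+\eta}$. Thus $V_-\le\rho^{-o(1)}(V_++V_0)$.

It follows that $V_0+V_-$, $V_++V_0$ or $V_0$ is at least $\rho^{o(1)}V$, according as (H1), (H2) or both hold. Apply Lemma~\ref{extraction} with $\eta/4$ in place of $\eta$. Take $c^*=(1-s-\eta)t$ if (H1) holds and $y^*=(s+\eta)t$ if (H2) holds, and leave the cut-off infinite otherwise.
\end{proof}

\begin{theo}\label{regular}
If {\rm(H1)} or {\rm(H2)} holds, then \eqref{descU} and \eqref{descL} hold. If both hold, the attainable pairs are exactly the $(h_1,h_2)\in\FL(a)\times\FU(a)$ with $h_1\le h_2$ and $h_1(0)=h_2(0)$. All these conclusions also hold whenever $\lB=\uB$.
\end{theo}

\begin{proof}
\emph{Step 1. The upper functions.} By Corollary~\ref{exactly when}, and since $\Gamma(a)$ is closed, it suffices to show that $(\vartheta,s)\in\Gamma(a)$ when $\varphi_{\uB}(\vartheta)<s<\overline{\dim}_{\,\vartheta}C_a$. For small $\eta$, \eqref{Cantor} gives arbitrarily far windows $[u,v]$ of ratio $\vartheta$ on which $\beta\ge s+\eta$. For $t\in[u,v]$ let $I_t\ni t$ be the $s$-interval given by Lemma~\ref{tight}. Each $I_t$ has ratio greater than $\vartheta$. Otherwise \eqref{block delta} would give $\delta_a\ge s>\varphi_{\uB}(\vartheta)$ on a far window of ratio $\vartheta$, contrary to Lemma~\ref{extremes}.

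Under (H1), let $I_{t^*}$ have the largest right endpoint $v^*\ge v$. Then $u\le\vartheta v^*<t^*$. The intervals $I_t$ with $\vartheta v^*\le t\le t^*$ form a chain that ends at $v^*$ and starts at $(1-O(\eta))\vartheta v^*$. Under (H2), let $I_{t^*}$ have the least left endpoint $u^*\le u$, and use $t^*\le t\le u^*/\vartheta$ in the same way. Letting $\eta\to0$ gives $(\vartheta,s)\in\Gamma(a)$.

\emph{Step 2. The lower functions.} Let $h_1\in\HH$ with $h_1(1)=\lB$. If $\lB\in\{0,1\}$, then $h_1(\theta)=\lB=\da E$ for all $E\in\Ca$ and $\theta>0$. In that case Theorem~\ref{structure}(ii) settles \eqref{descL}, and the claim about pairs is immediate. So assume $0<\lB<1$. We verify (L) with $h_2\equiv1$.

Fix $\theta$ and $\epsilon$, and let $\eta$ be small. Implied constants may depend on $h_1,\theta,\epsilon$. For a window $W'=[u',v']$ of ratio $\theta'$, put
\[
c(W')=(1-h_1(\theta'))u',\qquad y(W')=h_1(\theta')v'.
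\]
By Lemma~\ref{quotient}, $y(W')/c(W')$ is a non-increasing function of $\theta'$, equal to $\lB/(1-\lB)$ at $\theta'=1$.

Take $t$ arbitrarily large with $\beta(t)\le\lB+\eta/2$, and put $c_*=(1-\lB)t$ and $y_*=\lB t$. Then $P(c_*,y_*)\le2^{\eta t/2}$. Consequently,
\begin{equation}\label{no block}
\text{no block has both }c\le c_*-\eta t\text{ and }y\ge y_*+\eta t.
\end{equation}
Choose $W$ of ratio $\theta$ with $y(W)=y_*$ in case (H1), and with $c(W)=c_*$ in case (H2). In both cases $c(W)\le c_*$ and $y(W)\ge y_*$, so $\delta_a(W)\le h_1(\theta)+O(\eta)$.

Let $W'=[u',v']$ be far, of ratio $\theta'\ge\epsilon$, with $h_1(\theta')>\epsilon$. We need a chain with $e_T(W')\ge h_1(\theta')-O(\eta)$ and $e_T(W)\le h_1(\theta)+O(\eta)$. If $\theta'\le\theta$, any chain of level $h_1(\theta')-\eta$ containing $W'$ will do. If $\theta'>\theta$, then $c(W')\ge c(W)$ or $y(W')\le y(W)$. For the bound on $e_T(W)$ it suffices to have $c_T\ge(1-O(\eta))c(W)$ or $y_T\le(1+O(\eta))y(W)$.

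Suppose we are in case (H1) with $c(W')\ge c(W)$, or in case (H2) with $y(W')\le y(W)$. Then Lemma~\ref{tight} gives such a chain, of level $h_1(\theta')-\eta$ and containing $W'$.

Suppose we are in case (H1) with $y(W')\le y(W)=y_*$. Let $t'=(c_*-\eta t)/(1-\lB+\eta)$, and cover $[\min\{u',t'\},t']$ by a chain of level $\lB-\eta$ as in Corollary~\ref{cover by chain}. Its blocks have $c\le c_*-\eta t$, so $y_T\le y_*+\eta t$ by \eqref{no block}. Also $1-c_T/u'\ge\lB-\eta$ and $y_T\ge(\lB-\eta)t'\ge(1-O(\eta))y(W')$. This gives the bound on $e_T(W')$.

Finally, suppose we are in case (H2) with $c(W')\ge c(W)=c_*$. Let $t'=(y_*+\eta t)/(\lB-\eta)$, and cover $[t',\max\{v',t'\}]$ in the same way. Now \eqref{no block} gives $c_T\ge c_*-\eta t$. Also $y_T/v'\ge\lB-\eta$ and $c_T\le(1-\lB+\eta)t'\le(1+O(\eta))c(W')$, as required.

\emph{Step 3. The pairs.} Assume both conditions, and let $h_1\le h_2$ be as in the statement. Lemma~\ref{tight} gives a chain of level $h_1(\theta')-\eta$ containing $W'$, with $c_T\ge(1-O(\eta))c(W')$ and $y_T\le(1+O(\eta))y(W')$. By \eqref{hT} and Lemma~\ref{quotient},
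\[
h_T\le h_{\theta',h_1(\theta')}+O(\eta)\le h_1+O(\eta)\le h_2+O(\eta).
\]
In particular $e_T(W)\le h_1(\theta)+O(\eta)$ for every $W$ of ratio $\theta$. So (L) holds with any windows $W$ for which $\delta_a(W)\le\varphi_{\lB}(\theta)+\epsilon$, and Theorem~\ref{pairs} applies.

\emph{Step 4. Equal box dimensions.} If $\lB=\uB=B\in(0,1)$, then $\log a_n/\log n\to-1/B$ \cite[Chapter 3.2]{Fal}. Hence $\log x_n/\log n\to1-1/B$, and (H1) and (H2) both hold. If $B\in\{0,1\}$, all the functions involved equal $B$ on $(0,1]$, and Theorem~\ref{structure}(ii) prescribes the value at $0$.
\end{proof}

\subsection{A lacunary sequence}\label{ss example}

Let $R_0=\{1,2\}$ and $R_k=\{n:2^{4^{k-1}}<n\le2^{4^k}\}$ for $k\ge1$. Define two non-increasing sequences by
\[
a_n=\kappa\,2^{-2\cdot4^k},\qquad b_n=\kappa'\,2^{-4^k}/n\qquad(n\in R_k),
\]
where $\kappa$ and $\kappa'$ make the sums equal to $1$. Let $\underline\theta(E)$ and $\overline\theta(E)$ be the infima of the $\theta\in(0,1]$ for which $\da E\ge1/5$ and $\uda E\ge1/5$, respectively.

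\begin{theo}\label{example}
The sets $C_a$ and $C_b$ have the same lower and upper intermediate dimensions, with $\lB=1/5$ and $\uB=1/2$. On $\mathcal C_b$, the quantity $\underline\theta$ takes every value in $[0,1]$, and $\overline\theta$ takes every value in $[0,1/4]$. On the other hand,
\[
\underline\theta(E),\ \overline\theta(E)\in\{0\}\cup\{4^{-m}:m=0,1,2,\dots\}\qquad\text{for every }E\in\Ca.
\]
In particular, both \eqref{descU} and \eqref{descL} fail for $a$.
\end{theo}

\begin{proof}
Up to constant factors, $V_a(\rho)$ equals $\sum_k\min\{2^{4^k}\rho,2^{-4^k}\}$. So for $a$ we have
\[
t\beta(t)=\max_k\min\{4^k,\ t-4^k\}+O(1).
\]
This gives $\uB=1/2$, approached at $t=2\cdot4^k$, and $\lB=1/5$, approached at the points $z_k=\frac54\,4^k$. The terms $b_n$ with $n\in R_k$ add up to $O(4^k2^{-4^k})$. It follows that $V_a(\rho)=O(V_b(\rho))$ and $V_b(\rho)=O(V_a(\rho)\log(1/\rho))$ as $\rho\to0$. By \eqref{Cantor}, $C_a$ and $C_b$ have the same dimensions. It also follows that $x_n(b)=O(nb_n\log n)$, so $b$ satisfies (H2). By Theorem~\ref{regular}, the functions $h_{\vartheta,1/5}$ and $\max\{h_{\vartheta,1/5},\varphi_{1/2}\}$, extended by $0$ at $\theta=0$, belong to $\FL(b)$ and $\FU(b)$, respectively. As $\varphi_{1/2}(1/4)=1/5$, this proves the statement about $b$.

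Now let $E\in\Ca$. We claim that for fixed $\lambda\in(1/2,1)$ and $j\ge1$, small $\epsilon$ and large $k$,
\begin{equation}\label{spread}
\Delta_E([\lambda z_{k+1},z_{k+j}/\lambda])\ge\tfrac15-\epsilon
\quad\Longrightarrow\quad
\Delta_E([z_k,z_{k+j+1}])\ge\tfrac15-O(\epsilon).
\end{equation}
Let $T$ be the chain given by Proposition~\ref{necessity} for the first window, trimmed at level $s=1/5-2\epsilon$. Since $\uB<1$ and $k$ is large, none of its blocks is long. So each has a \emph{type} $i$, meaning that $\Lambda(c,y)=R_i$. Then
\[
c+y=2\cdot4^i+O(1),\qquad c\ge4^i-O(1),\qquad y\le4^i+O(1),
\]
and its $s$-interval lies in $[(1-O(\epsilon))z_i,(1+O(\epsilon))z_{i+1}]$. Hence the first block of $T$ has type at most $k$, the last has type at least $k+j$, and the types of consecutive blocks differ by at most one.

Suppose that the interval of a block $(c,y)$ of type $i$ meets that of a block $(c',y')$ of type $i+1$. Then $y\ge sc'/(1-s)=(1/4-O(\epsilon))c'$. This forces $y\ge(1-O(\epsilon))4^i$ and $c'\le(1+O(\epsilon))4^{i+1}$. Therefore $c\le(1+O(\epsilon))4^i$ and $y'\ge(1-O(\epsilon))4^{i+1}$. Such a meeting occurs for $i=k$ and for $i=k+j-1$, so
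\[
c_T\le(1+O(\epsilon))4^k,\qquad y_T\ge(1-O(\epsilon))4^{k+j}.
\]
Thus $e_T([z_k,z_{k+j+1}])\ge1/5-O(\epsilon)$, and Proposition~\ref{necessity} gives \eqref{spread}.

Let $4^{-m}<\theta<4^{-m+1}$ with $m\ge1$, and write $\theta=\lambda^24^{-m+1}$. Suppose that $\da E\ge1/5$. For $j=m$, the first window in \eqref{spread} has ratio $\theta$, so the conclusion holds for all large $k$. Every far window of ratio $4^{-m}$ lies in some $[z_k,z_{k+m+1}]$. Hence $\underline{\dim}_{\,4^{-m}}E\ge1/5$.

Suppose instead that $\uda E\ge1/5$ and $m\ge2$. Every far window of ratio $\theta$ contains the first window in \eqref{spread} for $j=m-1$ and some $k$. So the conclusion holds for infinitely many $k$, and $\overline{\dim}_{\,4^{-m}}E\ge1/5$. For $m=1$ this inequality is automatic, since $\varphi_{1/2}(1/4)=1/5$. Thus neither $\underline\theta(E)$ nor $\overline\theta(E)$ lies strictly between two consecutive powers of $1/4$.
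\end{proof}

\section*{Further Work}

Theorem~\ref{upper} describes $\FU(a)$ by one compact subset of the square, and Corollary~\ref{exactly when} decides from this set whether \eqref{descU} holds. Condition (L) is necessary and sufficient for the lower functions, but it is less explicit, because it compares pairs of windows. For \eqref{descL} we have, besides (L) itself, only the sufficient conditions of Theorem~\ref{regular}.

\begin{question}
Which compact subsets of $[0,1]^2$ are of the form $\Gamma(a)$? Are there sequences for which exactly one of \eqref{descU} and \eqref{descL} holds, with $0<\lB<\uB<1$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ang} N. Angelini, \emph{Attainable forms of intermediate dimensions of complementary sets}, arXiv:2610.35834.

\bibitem{ACM} N. Angelini, C. Cabrelli and U. Molter, \emph{Same gaps, different sets: a survey on complementary sets and their dimensions}, arXiv:2610.28960.

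\bibitem{AM} N. Angelini and U. Molter, \emph{Intermediate dimensions of complementary sets}, arXiv:2412.12999.

\bibitem{BR} A. Banaji and A. Rutar, \emph{Attainable forms of intermediate dimensions}, Ann. Fenn. Math. \textbf{47} (2022), 939--960.

\bibitem{BT} A. S. Besicovitch and S. J. Taylor, \emph{On the complementary intervals of a linear closed set of zero Lebesgue measure}, J. London Math. Soc. \textbf{29} (1954), 449--459.

\bibitem{BFF} S. A. Burrell, K. J. Falconer and J. M. Fraser, \emph{Projection theorems for intermediate dimensions}, J. Fractal Geom. \textbf{8} (2021), 95--116.

\bibitem{Fal} K. J. Falconer, \emph{Techniques in Fractal Geometry}, Wiley, 1997.

\bibitem{FFK} K. J. Falconer, J. M. Fraser and T. Kempton, \emph{Intermediate dimensions}, Math. Z. \textbf{296} (2020), 813--830.

\bibitem{GHM} I. Garc\'ia, K. Hare and F. Mendivil, \emph{Assouad dimensions of complementary sets}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{148} (2018), 517--540.

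\bibitem{Li} J. Li, \emph{Macroscopic return-time spectra and Hausdorff dimension transitions}, arXiv:2611.06416.

\bibitem{Rut} A. Rutar, \emph{Attainable forms of Assouad spectra}, Indiana Univ. Math. J. \textbf{73} (2024).

\end{thebibliography}

\end{document}
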